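\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=1pt,topsep=4pt}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathcal B}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\widetilde X}
\newcommand{\eps}{\varepsilon}
\newcommand{\sct}{\mathsf s}

\begin{document}

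\title{Difference Stationarity and the Granger--Johansen Representation\\ for Arbitrary Autoregressive Laws of Motion in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-2em}

\begin{abstract}
We determine which autoregressive laws of motion in a separable Banach space have integrated solutions, assuming nothing about the autoregressive polynomial $\Phi(z)$. For every $d$, three properties are shown to be equivalent: each iid noise generates a solution with stationary $d$-th differences; each iid noise generates a solution with a Johansen representation of order $d$; and $\Phi(z)$ is surjective on the unit circle away from $z=1$, while one operator built from the Jordan chains at $z=1$ is surjective. The same holds with seasonal unit roots. The unit root need not be isolated in the spectrum, and no subspace is required to be closed or complemented. If the solution is required to be causal, then the spectral assumption made in the existing literature is shown to be necessary. In that case we also describe the cointegrating relations of every order. Examples show that the loadings of the random walks may have to be nonlinear, and that the equivalences can fail for an individual noise.
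\end{abstract}

\section{Introduction}\label{sintro}

An autoregressive (AR) model with a unit root is tractable because its solutions split into cumulated innovations and a stationary remainder. The Granger--Johansen representation theorem says when this splitting is possible and identifies its parts. It goes back to \citet{EG87} and \citet{J91,J92} in Euclidean space. Hilbert space versions were given by \citet{BSS17}, \citet{BS20} and \citet{FP20}.

\citet{Seo23} took the theorem to Banach spaces. For an AR polynomial $\Phi(z)$, he gave necessary and sufficient conditions for $\Phi(z)^{-1}$ to have a pole of order one or two at $z=1$, and derived the corresponding I(1) and I(2) representations. He assumed that several subspaces are complemented, and left open the I($d$) case and its cointegrating structure for non-Fredholm $\Phi(z)$. \citet{HBFBA25} then obtained a representation of any order without complementation, and \citet{HB26} allowed finitely many singularities anywhere in the plane. All of these results start from the assumption that $\Phi(z)$ is invertible in a punctured neighborhood of the unit root. This is automatic in finite dimensions, where $\det\Phi(z)$ is a nonzero polynomial. In infinite dimensions it is a real restriction, and it leaves the basic question unanswered: which AR laws of motion have integrated solutions?

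This paper answers that question for laws of motion driven by arbitrary iid noise with finite second moments. At each point $\zeta$ of the unit circle we consider the \emph{descent} $\delta(\zeta)$ of $\Phi$, a number defined by finitely many linear equations in the derivatives of $\Phi$ at $\zeta$. Our main result, Proposition \ref{pmain}, says that $\delta(\zeta)$ is exactly the number of times one must difference at frequency $\zeta$ to be sure of a stationary solution. It also says that whenever differencing succeeds for every noise, a Johansen representation is available for every noise. The condition involves surjectivity only, and it can hold when $\Phi(z)$ is invertible nowhere on the circle. For causal solutions, Proposition \ref{pcausal} shows that the isolation of the unit root, usually an assumption, is a consequence of difference stationarity.

Since $\Phi(z)^{-1}$ may not exist, we cannot use its Laurent series or spectral projections. For necessity, we show that a difference stationary solution becomes stationary once its companion form is reduced modulo a generalized eigenspace. We then test the law of motion with a noise chosen by a Baire category argument. For sufficiency, we solve $\Phi(z)F(z)=y$ locally by an iteration on Jordan chains and patch the local solutions along the circle.

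Section \ref{sint} introduces integrated processes and the descent. Section \ref{srep} contains the representation theory, and Section \ref{sconc} concludes. Standard facts are listed in Appendix \ref{appA}, and all propositions are proved in Appendix \ref{appB}.

\section{Integration in Banach spaces}\label{sint}

\subsection{Example: unit roots that are not isolated}\label{sexample}

Consider first the curve-valued model $X_t(u)=uX_{t-1}(u)+\eps_t(u)$ in $C[0,1]$, whose persistence increases along the curve. Its AR polynomial is noninvertible at every real $z\ge1$. Consider next $\Phi(z)=(1-z)(I-2zA)$, where $A$ is the backward shift on $\ell^2$. This polynomial is noninvertible whenever $|z|\ge1/2$. The theorems cited above apply to neither model, and it will turn out that the two behave in opposite ways. For the first there is a Gaussian noise such that no difference of any solution is stationary. For the second, every noise generates a solution that is a random walk plus a stationary linear process.

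\subsection{Notation}

Throughout, $\B\neq\{0\}$ is a separable complex Banach space with dual $\B'$, and $\mathcal L(\B)$ is the space of bounded linear operators on $\B$. Products of copies of $\B$ carry the sum norm. We write $A'$ for the adjoint of $A$, $\Ann(V)$ for the annihilator of $V\subset\B$, $\TT$ for the unit circle, and $L$ for the lag operator.

A \emph{noise} is an iid sequence $\{\eps_t\}_{t\in\ZZ}$ with $\EE\eps_0=0$ and $\EE\|\eps_0\|^2<\infty$. It has \emph{positive definite covariance} if $\EE|f(\eps_0)|^2>0$ for every nonzero $f\in\B'$. \emph{Stationary} means strictly stationary, with no moment condition.

For $\zeta\in\TT$ let $w_\zeta=1-z/\zeta$ and $\Delta_\zeta=1-L/\zeta$, so that $\Delta_1=\Delta$ is the usual difference. Following \citet{Gr99}, we let $S_\zeta u$ be the unique two-sided sequence that vanishes at $t=0$ and satisfies $\Delta_\zeta S_\zeta u=u$. For $t\ge0$,
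\begin{equation}\label{ecum}
S_\zeta^ku_t=\sum_{s=1}^t\binom{t-s+k-1}{k-1}\zeta^{s-t}u_s .
\end{equation}
We use \eqref{ecum} also when $u_t$ is defined only for $t\ge1$.

\subsection{Integrated processes and the Johansen representation}

An \emph{order} is a function $m:\TT\to\{0,1,2,\ldots\}$ with finite support. We put $q_m(z)=\prod_\zeta w_\zeta^{m(\zeta)}$. In the classical case $m(1)=d$ and $m$ vanishes elsewhere, so that $q_m(L)=\Delta^d$.

\begin{definition}\label{dint}
A sequence $\{X_t\}$ of random elements of $\B$ is I($\le m$) if $q_m(L)X_t$ is stationary from some date on.
\end{definition}

This asks for no linear structure, summability or moments. In particular it covers the I(1) and I(2) processes of \citet[Definition 2.3]{Seo23}.\footnote{Statement numbers refer to the arXiv version of that paper.} We compare it with decompositions of the form
\begin{equation}\label{erep}
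X_t=\tau(t)+\sum_{\zeta}\sum_{k=1}^{m(\zeta)}S_\zeta^ku_t^{\zeta,k}+\nu_t,\quad t\ge0,
\qquad \tau(t)=\sum_\zeta\sum_{k=0}^{m(\zeta)-1}t^k\zeta^{-t}\tau_{\zeta,k},
\end{equation}
where the $\tau_{\zeta,k}$ are random elements of $\B$. Write $u_t$ for the vector of all the $u_t^{\zeta,k}$.

\begin{definition}\label{djoh}
$\{X_t\}$ has a \emph{Johansen representation of order $m$} if \eqref{erep} holds, $\{(u_t,\nu_t)\}_{t\ge1}$ is stationary with zero mean and finite second moments, and the $u_t$ are iid.
\end{definition}

Applying $q_m(L)$ to \eqref{erep} leaves a finite moving average of $(u_t,\nu_t)$. Hence a Johansen representation of order $m$ implies the I($\le m$) property.

\subsection{Jordan chains and descent}\label{sdescent}

Let $\Phi(z)=I-\sum_{j=1}^p\Phi_jz^j$ with $\Phi_j\in\mathcal L(\B)$. Fix $\zeta\in\TT$, write $w=w_\zeta$, and expand
\[
\Phi(z)=\sum_{i\ge0}A_iw^i,\qquad A_i=(-\zeta)^i\Phi^{(i)}(\zeta)/i!.
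\]
To $x=(x_0,\ldots,x_k)\in\B^{k+1}$ we attach $F_x(z)=\sum_{j=0}^kx_jw^{-j}$. Let $E_k(\zeta)$ be the closed subspace of those $x$ for which $\Phi(z)F_x(z)$ has no pole at $\zeta$, that is,
\begin{equation}\label{echain}
\sum_{i=0}^{k-j}A_ix_{i+j}=0,\qquad j=1,\ldots,k .
\end{equation}
These are the equations of a Jordan chain. The value of $\Phi(z)F_x(z)$ at $\zeta$ defines a bounded operator
\[
\Gamma_k(\zeta):E_k(\zeta)\to\B,\qquad \Gamma_k(\zeta)x=\sum_{i=0}^kA_ix_i .
\]
Its range $R_k(\zeta)$ increases with $k$, as one sees by appending a zero to $x$. The first two ranges are
\[
R_0(\zeta)=\ran\Phi(\zeta),\qquad R_1(\zeta)=\ran\Phi(\zeta)+\Phi^{(1)}(\zeta)\ker\Phi(\zeta).
\]

\begin{definition}
The \emph{descent} of $\Phi$ at $\zeta$ is $\delta(\zeta)=\inf\{k\ge0:R_k(\zeta)=\B\}$, with $\inf\emptyset=\infty$.
\end{definition}

This notion is due to \citet{Bart74}. If $p=1$, then $R_k(\zeta)=\ran\Phi(\zeta)+\ker\Phi(\zeta)^k$, and $\delta(\zeta)$ is the least $k$ with $\ran\Phi(\zeta)^k=\ran\Phi(\zeta)^{k+1}$.

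\section{Representation of integrated autoregressive processes}\label{srep}

Given a noise $\{\eps_t\}$, a \emph{solution} is a sequence $\{X_t\}_{t\ge1-p}$ of random elements of $\B$ such that
\begin{equation}\label{elaw}
\Phi(L)X_t=\eps_t,\qquad t\ge1 .
\end{equation}
The initial values $X_{1-p},\ldots,X_0$ are unrestricted and may be defined on an enlarged probability space. The solution is \emph{causal} if they are independent of $\{\eps_t\}_{t\ge1}$. No assumption on $\Phi$ is in force unless it is stated.

\subsection{Relations with the literature}\label{slit}

Assumptions 3.1 and 3.2 of \citet{Seo23} have a spectral part and a geometric part. The spectral part requires $\Phi(z)$ to be invertible on a disk of radius greater than one, except at $z=1$. The geometric part requires $\ran\Phi(1)$, $\ker\Phi(1)$ and, in the I(2) case, two further subspaces to be complemented. \citet{HBFBA25} drop the geometric part and keep the spectral part. They allow an essential singularity, in which case their representation has infinitely many cumulated terms. \citet{Seo25} treats poles of any order for Fredholm $\Phi(z)$. \citet{BFH26} describe all solutions, causal or not, in finite dimensions, and \citet{HB26} do so in Banach spaces for linear pencils with finite spectrum. We drop both parts.

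The existence of stationary solutions, which is our case $m=0$, was settled in finite dimensions by \citet{BLV12}. \citet{Sp13} studied it in Banach spaces, mainly for operators with no spectrum on $\TT$. Two results from other areas are close in spirit to this case. \citet{HNV07} use rank one noises to deduce stability of a semigroup from the existence of invariant measures, and we borrow the idea of testing with such noises. In linear dynamics, an operator has the shadowing property exactly when its surjective spectrum misses $\TT$; see \citet{DP26} and the references there. Neither result concerns unit roots.

Some of our operator theory is classical. \citet{Bart74} characterized the poles of $\Phi(z)^{-1}$ by ascent and descent. Lemma \ref{llocal} below is a variant of known results on operators of finite descent \citep{Gra82} and on holomorphic families of surjections \citep{Le78}. The contribution here is the equivalence between the descent and the probabilistic properties of \eqref{elaw}.

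\subsection{Linearization and the structure of integrated solutions}\label{slin}

Put $\XX_t=(X_t,\ldots,X_{t-p+1})\in\B^p$. Then \eqref{elaw} reads $\XX_t=T\XX_{t-1}+J\eps_t$, where
\[
T(v_1,\ldots,v_p)=\Big(\sum_{j=1}^p\Phi_jv_j,\,v_1,\ldots,v_{p-1}\Big),\qquad Jy=(y,0,\ldots,0).
\]
Let $\Pi:\B^p\to\B$ select the first coordinate. For an order $m$, let $\mu$ be the degree of $q_m$ and set
\begin{equation}\label{eN}
q_m^\sharp(\lambda)=\lambda^\mu q_m(1/\lambda),\qquad N=\ker q_m^\sharp(T).
\end{equation}
Let $\pi:\B^p\to\B^p/N$ be the quotient map. The key observation, Lemma \ref{lquot}, is that $\pi\XX_t$ is stationary whenever $q_m(L)X_t$ is. It leads to a result about individual solutions.

\begin{proposition}\label{pstruct}
Let $\Phi$, the noise and the order $m$ be arbitrary. A solution to \eqref{elaw} is I($\le m$) if and only if, after a shift of the time origin, it satisfies \eqref{erep} with $\{(u_t,\nu_t,\eps_t)\}_{t\ge1}$ stationary. Moreover, $u_t$ can be chosen so that $(0,u_t^{\zeta,1},\ldots,u_t^{\zeta,m(\zeta)})\in E_{m(\zeta)}(\zeta)$ for all $\zeta$ and $t$.
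\end{proposition}

For instance, every solution with stationary first differences is a stationary sequence plus a cumulated stationary sequence in $\ker\Phi(1)$, up to its initial value. Stochastic trends are thus always carried by Jordan chains, whatever the rest of the spectrum looks like. The $u_t$ in Proposition \ref{pstruct} need not be iid; see Example \ref{exlong}.

\subsection{Representation under the I($m$) condition}\label{smain}

The following condition replaces the I(1) and I(2) conditions.

\medskip\noindent\textbf{I($m$) condition}: $R_{m(\zeta)}(\zeta)=\B$ for every $\zeta\in\TT$. Equivalently, $\delta\le m$ on $\TT$.

\medskip\noindent In the classical case it says that $\Phi(z)$ is surjective on $\TT\setminus\{1\}$ and that $R_d(1)=\B$.

\begin{proposition}\label{pmain}
Let $\Phi$ be any AR polynomial. There is a Gaussian noise $\{\eps^*_t\}$ with positive definite covariance, depending only on $\Phi$, such that the following are equivalent for every order $m$.
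\begin{enumerate}[\normalfont(i)]
\item The I($m$) condition holds.
\item For every noise, \eqref{elaw} has a solution with a Johansen representation of order $m$.
\item For every noise, \eqref{elaw} has an I($\le m$) solution.
\item For the noise $\{\eps_t^*\}$, \eqref{elaw} has an I($\le m$) solution.
\end{enumerate}
Under these conditions, the representation in {\normalfont(ii)} can be taken with $\tau=0$ and
\begin{equation}\label{esol}
u_t^{\zeta,k}=\Upsilon_{\zeta,k}(\eps_t)-\EE\Upsilon_{\zeta,k}(\eps_0),\qquad
\nu_t=\sum_{j\in\ZZ}\big\{H_j(\eps_{t-j})-\EE H_j(\eps_0)\big\}.
\end{equation}
Here $\Upsilon_{\zeta,k}$ and $H_j$ are continuous maps from $\B$ to $\B$ that do not depend on the noise. They satisfy $\|\Upsilon_{\zeta,k}(y)\|\le C\|y\|$ and $\|H_j(y)\|\le C_r(1+|j|)^{-r}\|y\|$ for every $r\ge0$.
\end{proposition}

\begin{remark}
If $\delta$ is finite everywhere on $\TT$, then it has finite support, by Lemma \ref{llocal} and compactness. It is then the smallest order for which (i)--(iv) hold. If $\delta(\zeta)=\infty$ for some $\zeta$, then no solution driven by $\{\eps_t^*\}$ is I($\le m$) for any $m$. This is what happens in the first model of Section \ref{sexample}, where $\Phi(1)$ is injective and not surjective.
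\end{remark}

\begin{remark}\label{rweak}
The noise $\{\eps_t^*\}$ is not special. The proof gives a dense $G_\delta$ set of $x\in\B$ for which $g_tx+\eps_t^\circ$ will do, where the $g_t$ are iid standard complex Gaussian and $\{\eps^\circ_t\}$ is any noise independent of them. Also, (iv) implies (i) if the solution has finite second moments and $q_m(L)X_t$ is only covariance stationary; see Appendix \ref{appweak}.
\end{remark}

The maps in \eqref{esol} need not be linear. The next result says exactly when a linear solution exists. For this question any single nondegenerate noise suffices.

\begin{proposition}\label{plin}
Let $\Phi$ be any AR polynomial, let $m$ be an order with maximum $d$, and fix a noise with positive definite covariance. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\Gamma_{m(\zeta)}(\zeta)$ has a bounded linear right inverse for every $\zeta\in\TT$.
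\item Some solution to \eqref{elaw} satisfies $q_m(L)X_t=\sum_{j\in\ZZ}\Theta_j\eps_{t-j}$ from some date on, where $\Theta_j\in\mathcal L(\B)$ and $\sum_j(1+|j|)^d\|\Theta_j\|<\infty$.
\end{enumerate}
In this case the maps in \eqref{esol} can be chosen linear. If $\B$ is a Hilbert space, {\normalfont(i)} is equivalent to the I($m$) condition.
\end{proposition}

\begin{example}[Nonlinear loadings]\label{exnonlin}
Let $\kappa:\ell^1\to\ell^2$ be a linear map taking the open unit ball onto the open unit ball. It has no bounded linear right inverse, since $\ell^1$ contains no copy of $\ell^2$. Let $\B$ be the $\ell^1$-sum of spaces $\B_n$, $n\in\ZZ$, where $\B_n=\ell^1$ for $n\ge1$ and $\B_n=\ell^2$ for $n\le0$. Define $(Ax)_n=x_{n+1}$ for $n\ne0$ and $(Ax)_0=\kappa x_1$, and let
\[
\Phi(z)=(1-z)^d(I-2zA),\qquad d\ge1 .
\]
Since $A'$ is an isometry, $I-2zA$ is surjective for $|z|>1/2$. It is not injective there: take $0\ne x_1\in\ker\kappa$, $x_n=(2z)^{1-n}x_1$ for $n\ge1$, and $x_n=0$ for $n\le0$. So $\TT$ lies in the interior of the spectrum of $\Phi$. We have $\Gamma_k(1)=0$ for $k<d$ and $\Gamma_d(1)x=(I-2A)x_d$. Hence $\delta(1)=d$ and $\delta=0$ elsewhere, and every noise generates a solution with a Johansen representation of order $d$.

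Suppose that $I-2A$ had a bounded linear right inverse, and let $y$ be the image of $e\in\B_0$ under it. Then $y_n=2y_{n+1}$ for all $n<0$, which forces $y_0=0$. So $-2\kappa y_1=e$, and $e\mapsto-2y_1$ is a bounded linear right inverse of $\kappa$, a contradiction. Thus condition (ii) of Proposition \ref{plin} fails for every noise with positive definite covariance. The same gap between surjectivity and right invertibility arises in the theory of shadowing \citep{Pi26}. If $A$ is replaced by the backward shift on $\ell^2$, the descent is unchanged and linear solutions exist. This covers the second model of Section \ref{sexample}.
\end{example}

The next two examples show that $\{\eps^*_t\}$ cannot be replaced in Proposition \ref{pmain} by an arbitrary Gaussian noise with positive definite covariance.

\begin{example}[Difference stationarity without a Johansen representation]\label{exlong}
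We use the aggregation mechanism of \citet{G80}. Let the $g_{i,t}$ be iid standard complex Gaussian. In $\ell^2\oplus\mathbb C$ consider
\[
Y_{i,t}=(1-4^{-i})Y_{i,t-1}+8^{-i/2}g_{i,t}\quad(i\ge1),\qquad Z_t=Z_{t-1}+\sum_{i\ge1}Y_{i,t-1}/i+g_{0,t}.
\]
The stationary solution of the $i$-th equation has variance at most $2^{-i}$. These solutions therefore form a stationary sequence in $\ell^2$, and with $Z_0=0$ we get a solution with stationary first differences. The long-run variance of $Y_{i,t}$ is $2^i$, so Fatou's lemma gives $\liminf_t\EE|Z_t|^2/t\ge\sum_i2^i/i^2=\infty$. As $Z_t$ is Gaussian, $Z_t/\sqrt t$ is not bounded in probability. This solution has no Johansen representation of order one.
\end{example}

\begin{example}[An I(1) solution at an essential singularity]\label{exvolt}
Let $Vx(u)=\int_0^ux(s)\,ds$ on $L^2[0,1]$, and let $W=I-V$. \citet{Ts03} showed that $\|W^jV\|=O(j^{-1/2})$, so $\|W^jV^6\|=O(j^{-3})$. On $L^2[0,1]\oplus\mathbb C$ take $\Phi(z)=(1-z)(I-zW)\oplus1$. Its spectrum is $\{1\}$ and $\Phi(1)=0\oplus1$, so Assumption 3.1 of \citet{Seo23} holds. Since $V$ is quasinilpotent and not nilpotent, $\Phi(z)^{-1}$ has an essential singularity at $1$. Hence $\delta(1)=\infty$, by Proposition \ref{pcausal} below.

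Let $(e_t,e_t')$ be a Gaussian noise with positive definite covariance, and let $\eps_t=(V^6e_t,e_t')$. Its covariance is positive definite because $V$ has dense range. Then \eqref{elaw} has a causal solution with
\[
\Delta X_t=\Big(\sum_{j\ge0}W^jV^6e_{t-j},\ \Delta e_t'\Big).
\]
The coefficients $\Theta_j$ of this linear process satisfy $\sum_jj\|\Theta_j\|<\infty$ and $\sum_j\Theta_j=V^5\oplus0\ne0$. So $X_t$ is I(1) in the sense of \citet[Definition 2.3]{Seo23}. The familiar rule that the order of integration equals the order of the pole therefore needs a qualification. One must either vary the noise, as in Proposition \ref{pmain}, or require bounded coefficients on $\eps_t$ itself, as in Proposition \ref{plin}.
\end{example}

\subsection{Causal solutions}\label{scausal}

The solution \eqref{esol} may depend on future innovations. We now show that ruling this out leads precisely to the spectral setting of the earlier literature. A point at which $\Phi$ is invertible is counted as a pole of order zero.

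\begin{proposition}\label{pcausal}
Let $\Phi$ be any AR polynomial. The noise $\{\eps_t^*\}$ in Proposition \ref{pmain} can be chosen so that the following are also equivalent for every order $m$.
\begin{enumerate}[\normalfont(i)]
\item $\Phi(z)$ is surjective for $|z|<1$, and the I($m$) condition holds.
\item For some $\eta>0$, $\Phi(z)$ is invertible for $|z|<1+\eta$ outside $\supp m$, and $\Phi(z)^{-1}$ has a pole of order at most $m(\zeta)$ at each $\zeta\in\supp m$.
\item For every noise, \eqref{elaw} has a causal solution with a Johansen representation of order $m$.
\item For the noise $\{\eps^*_t\}$, \eqref{elaw} has a causal I($\le m$) solution.
\item For some noise with positive definite covariance, condition {\normalfont(ii)} of Proposition \ref{plin} holds with $\Theta_j=0$ for all $j<0$.
\end{enumerate}
Under these conditions the pole at $\zeta$ has order exactly $\delta(\zeta)$. A solution as in {\normalfont(iii)} is given by \eqref{erep} and \eqref{esol}, with $\tau=0$ and with the linear operators defined by
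\begin{equation}\label{elaurent}
\Phi(z)^{-1}=\sum_\zeta\sum_{k=1}^{m(\zeta)}\Upsilon_{\zeta,k}w_\zeta^{-k}+\sum_{j\ge0}H_jz^j,\qquad|z|<1+\eta .
\end{equation}
Every other solution differs from it by a term $\tau(t)$ and a term that decays exponentially almost surely.
\end{proposition}

The passage from (ii) to (iii) is the known representation theorem \citep{HBFBA25,HB26}. The new content lies in the converse implications, above all in the step from (iv) to (ii). In the classical case we obtain the following.

\begin{cor}\label{cclass}
Let $\Phi$ be any AR polynomial, let $d\ge1$, and fix a noise with positive definite covariance. Then \eqref{elaw} has a solution satisfying, from some date on,
\[
\Delta^dX_t=\sum_{j\ge0}\Theta_j\eps_{t-j},\qquad\Theta_j\in\mathcal L(\B),\qquad\sum_{j\ge0}j^d\|\Theta_j\|<\infty,\qquad\sum_{j\ge0}\Theta_j\ne0,
\]
if and only if $\Phi(z)$ is surjective for all $z\ne1$ with $|z|\le1$, and $R_{d-1}(1)\ne R_d(1)=\B$.
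\end{cor}

For $d=1,2$ this is the existence criterion of \citet[Propositions 3.3 and 3.6]{Seo23}, with his Assumptions 3.1 and 3.2 removed.

\subsection{Further characterization of causal I($d$) solutions}\label{scoint}

Suppose that the conditions of Corollary \ref{cclass} hold. We drop $\zeta=1$ from the notation, so that $\Upsilon_k$ is the coefficient of $(1-z)^{-k}$ in \eqref{elaurent}. Let $X_t$ be the solution given in Proposition \ref{pcausal}. We call a scalar sequence I($k$) if its $k$-th difference is $\theta(L)\eps_t$, where $\theta$ is a $\B'$-valued function holomorphic on a neighborhood of the closed unit disk and $\theta(1)\ne0$. Define
\[
V_k=\{x_k:x\in E_d\},\quad1\le k\le d,\qquad V_{d+1}=\{0\}.
\]
Let $R_k^*\subset\B'$ be the space $R_k$ built from the adjoint polynomial $\Phi(z)'$.

\begin{proposition}\label{pcoint}
Under the conditions of Corollary \ref{cclass}, $V_1\supset\cdots\supset V_d$ and the following hold.
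\begin{enumerate}[\normalfont(i)]
\item The rule $\Lambda_dx_d=\Gamma_dx+R_{d-1}$, for $x\in E_d$, defines a bijection $\Lambda_d:V_d\to\B/R_{d-1}$, and $\Upsilon_dy=\Lambda_d^{-1}(y+R_{d-1})$.
\item For every $y\in\B$, the system
\[
\sum_{i=0}^{d-j}A_ix_{i+j}=1_{\{j=0\}}\,y,\qquad1-d\le j\le d,
\]
has a solution $(x_{1-d},\ldots,x_d)$. Every solution has $x_k=\Upsilon_ky$ for $1\le k\le d$.
\item Let $f(z)$ be a polynomial with coefficients in $\B'$ and $f(1)\ne0$. Then $f(L)X_t$ is I($k$), where $k\ge0$ is the largest order of the pole at $1$ of $f(z)F_x(z)$ over $x\in E_d$. In particular, for $0\ne f\in\B'$, $f(X_t)$ is I($k$) for the least $k\geq0$ with $f\in\Ann(V_{k+1})$.
\item Let $0\ne f_0\in\B'$ and $0\le k\le d$. There is a polynomial $f(z)$ with $f(1)=f_0$ such that $f(L)X_t$ is I($k'$) for some $k'\le k$ if and only if $f_0\in R_k^*$.
\end{enumerate}
\end{proposition}

\begin{remark}
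We have $\Lambda_1x=-\Phi^{(1)}(1)x+\ran\Phi(1)$ on $\ker\Phi(1)$. If $\Phi(1)$ has a generalized inverse $\Phi(1)^g$, then
\[
\Lambda_2x=\big\{\tfrac12\Phi^{(2)}(1)-\Phi^{(1)}(1)\Phi(1)^g\Phi^{(1)}(1)\big\}x+R_1 .
\]
Up to sign, these are the operators in Propositions 3.4 and 3.7 of \citet{Seo23}, with quotients in place of complements. Systems like the one in (ii) are familiar for matrices \citep{AHH01}. Parts (iii) and (iv) give the I($d$) cointegrating structure that \citet{FP20} obtained for unit roots of finite type in Hilbert space and that \citet{Seo23} asked for in general.
\end{remark}

\begin{example}
The spaces $R_k^*$ cannot in general be replaced by annihilators. On $\ell^2\oplus\ell^2$ let $p=1$ and $\Phi_1(a,b)=(a+Db,b)$, where $D=\operatorname{diag}(1,1/2,1/3,\ldots)$. Then $d=2$, and $\ran\Phi(1)$ is not closed. Every functional $f_0(a,b)=\langle b,v\rangle$ annihilates $\ker\Phi(1)$. By (iv), however, a nonzero $f_0$ of this form can be completed to an I(0) combination of levels and differences only if $v\in\ran D$.
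\end{example}

\section{Concluding remarks}\label{sconc}

For an arbitrary AR polynomial in a separable Banach space, the descent on the unit circle is the order of integration that can be guaranteed for all noises. It is the same whether integration is defined by stationary differences or by a Johansen representation. Linear solutions correspond to right invertibility of the chain operators, and causal solutions to the classical pole condition.

When the I($m$) condition fails, particular noises may still generate integrated solutions. Proposition \ref{pstruct} describes every such solution, but we have not given a criterion for which noises these are. Examples \ref{exlong} and \ref{exvolt} show that such a criterion must involve the law of the noise and not only $\Phi$. We have also not treated AR($\infty$) laws of motion, for which our use of the companion form would need to be replaced.

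\appendix
\section{Preliminaries}\label{appA}

We use the following standard facts.
\begin{enumerate}[(F1)]
\item A bounded operator between Banach spaces is surjective if and only if its adjoint is bounded below. It follows that a surjective norm limit of invertible operators is invertible, since the inverses are then eventually uniformly bounded. So if $\Phi(z)$ is surjective on a connected set and invertible at one of its points, it is invertible on the whole set.
\item (Bartle--Graves.) A bounded linear surjection between Banach spaces has a continuous right inverse $\sct$ with $\|\sct(y)\|\le M\|y\|$ for some $M$ \citep[Chapter 1]{BL00}.
\item (Banach--Steinhaus.) If $C_n$ are bounded operators on $\B$, or bounded functionals, and $\sup_n\|C_n\|=\infty$, then $\{x:\sup_n\|C_nx\|=\infty\}$ is a dense $G_\delta$ set.
\item (Lusin--Souslin.) A continuous injection between Polish spaces has a Borel image and a Borel inverse on that image \citep[Section 15.A]{Ke95}.
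\item Let $g$ be standard complex Gaussian, with density $\pi^{-1}e^{-|z|^2}$, and let $\xi$ be independent of $g$. Then $\mathbb P(|ag+\xi|\le r)\le r^2/|a|^2$ for all $a\ne0$ and $r>0$.
\end{enumerate}

\section{Mathematical appendix}\label{appB}

We abbreviate $q=q_m$ and $q^\sharp=q_m^\sharp$, and use the notation of Section \ref{slin}. If a solution is I($\le m$), then after a shift of the time origin $q(L)X_t$ is stationary over all dates $t\ge\mu+1-p$ at which it is defined. Such a shift does not change the law of the noise.

\subsection{Proofs of the results in Section \ref{slin}}

\begin{lemma}\label{lquot}
Let $\{X_t\}$ be a solution such that $Z_t=q(L)X_t$, $t\ge\mu+1-p$, is stationary. Put $Y_t=\pi\XX_t$. Then $\{(Y_{t-1},\eps_t)\}_{t\ge1}$ is stationary.
\end{lemma}

\begin{proof}
We first recover the noise from $Z$. The polynomial multiples of $q^\sharp$ are dense in the space of power series with square summable coefficients. Indeed, a sequence that annihilates all of them satisfies a linear recurrence whose characteristic roots lie on $\TT$, and such a sequence tends to zero only if it vanishes. Choose polynomials $c_n$ with $c_nq^\sharp\to1$ in this space. For $t\ge1$ we have $q^\sharp(L^{-1})\eps_t=q(L)\eps_{t+\mu}=\Phi(L)Z_{t+\mu}$. The $\eps_t$ are uncorrelated, so for every $f\in\B'$,
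\begin{equation}\label{erecover}
f(\eps_t)=\lim_{n\to\infty}c_n(L^{-1})f\big(\Phi(L)Z_{t+\mu}\big)\quad\text{in mean square.}
\end{equation}
Limits in probability preserve stationarity, and countably many functionals generate the Borel $\sigma$-field of $\B$. Hence $\{(Z_{t+\mu-p},\eps_t)\}_{t\ge1}$ is stationary.

Iterating the companion form gives, for $t\ge0$,
\begin{equation}\label{eqT}
(Z_{t+\mu},\ldots,Z_{t+\mu-p+1})=q(L)\XX_{t+\mu}=q^\sharp(T)\XX_t+\sum_{s=1}^\mu M_s\eps_{t+s},
\end{equation}
with bounded operators $M_s$ that do not depend on $t$. So $\{(q^\sharp(T)\XX_{t-1},\eps_t)\}_{t\ge1}$ is stationary. Finally, $q^\sharp(T)=\iota\pi$ for a continuous injection $\iota:\B^p/N\to\B^p$. By (F4), $Y_t=\iota^{-1}(q^\sharp(T)\XX_t)$ is a fixed Borel function of $q^\sharp(T)\XX_t$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{pstruct}}]
Sufficiency follows by applying $q(L)$ to \eqref{erep}. For necessity, shift the origin so that Lemma \ref{lquot} applies. Let $\sct$ be a continuous right inverse of $\pi$, and put $v_t=\XX_t-\sct(Y_t)\in N$. Since $TN\subset N$,
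\[
e_t:=v_t-Tv_{t-1}=J\eps_t+T\sct(Y_{t-1})-\sct(Y_t)
\]
lies in $N$, and $\{(e_t,Y_t,\eps_t)\}_{t\ge1}$ is stationary.

The polynomial $q(z)I-z^\mu q^\sharp(T)$ is divisible by $I-zT$, with a quotient of degree less than $\mu$. As $q^\sharp(T)=0$ on $N$, partial fractions give operators $C_{\zeta,k}\in\mathcal L(N)$ with
\[
(I-zT|_N)^{-1}=\sum_\zeta\sum_{k=1}^{m(\zeta)}w_\zeta^{-k}C_{\zeta,k},\qquad
T^j|_N=\sum_\zeta\sum_{k=1}^{m(\zeta)}\binom{j+k-1}{k-1}\zeta^{-j}C_{\zeta,k}.
\]
Substitute this into $X_t=\Pi T^tv_0+\sum_{s=1}^t\Pi T^{t-s}e_s+\Pi\sct(Y_t)$. We obtain \eqref{erep} with $\tau(t)=\Pi T^tv_0$, $u_t^{\zeta,k}=\Pi C_{\zeta,k}e_t$ and $\nu_t=\Pi\sct(Y_t)$.

For $v\in N$, the sequence $\Pi T^tv$ solves the homogeneous equation. So $\Phi(z)\Pi(I-zT|_N)^{-1}v$ is a polynomial, and the principal part of $\Pi(I-zT|_N)^{-1}v$ at each $\zeta$ satisfies \eqref{echain}. Taking $v=e_t$ proves the last assertion.
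\end{proof}

\subsection{Proofs of the results in Section \ref{smain}}

\subsubsection{Preliminary results}

For $x\in\B$, an \emph{$x$-noise} is a noise of the form $g_tx+\eps_t^\circ$, where the $g_t$ are iid standard complex Gaussian and $\{\eps^\circ_t\}$ is a noise independent of them.

\begin{lemma}\label{lnec}
Suppose that $R_k(\zeta)\ne\B$. There is a dense $G_\delta$ set $\mathcal G(\zeta,k)\subset\B$ with the following property. If $x\in\mathcal G(\zeta,k)$ and $m$ is any order with $m(\zeta)=k$, then no solution driven by an $x$-noise is I($\le m$).
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_k(\zeta)$. By (F1) there are $f_n\in\B'$ with $\|f_n\|=1$ and $\|f_n\Gamma\|\le e^{-n^2}$. In particular $\|f_nA_0\|\le e^{-n^2}$. By (F3),
\[
\mathcal G(\zeta,k)=\Big\{x:\sup_n\sqrt n\,|f_n(x)|=\infty\Big\}
\]
is a dense $G_\delta$ set. Suppose that $m(\zeta)=k$ and that an $x$-noise generates an I($\le m$) solution. We may assume that Lemma \ref{lquot} applies. We show that $x\notin\mathcal G(\zeta,k)$.

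\smallskip\noindent\emph{1. Summation by parts.} Write $\Phi(z)=A_0+wQ(z)$, where $Q(z)=\sum_{i\ge1}A_iw^{i-1}$ has degree less than $p$. Then $Q(L)X_t=\widetilde Q\XX_t$ for a bounded operator $\widetilde Q:\B^p\to\B$. For any sequence $y$ we have $\zeta^t\Delta_\zeta y_t=\zeta^ty_t-\zeta^{t-1}y_{t-1}$. Hence
\begin{equation}\label{eparts}
\sum_{t=1}^n\zeta^t\eps_t=A_0\sum_{t=1}^n\zeta^tX_t+\zeta^n\widetilde Q\XX_n-\widetilde Q\XX_0 .
\end{equation}

\noindent\emph{2. On $N$, the operator $\widetilde Q$ factors through $\Gamma$.} Since $q^\sharp(0)\ne0$, $T|_N$ is invertible. For $v\in N$ put $y_t=\Pi(T|_N)^tv$, $t\in\ZZ$. Then $(y_0,\ldots,y_{1-p})=v$, $\Phi(L)y=0$ and $q(L)y=0$. Write $q=w^kq_1$, so that $q_1(\zeta)\ne0$, and let $a$ be the polynomial with $1=wa(z)+q_1(z)/q_1(\zeta)$. Put $y'=a(L)y$ and $y''=q_1(L)y/q_1(\zeta)$. Then
\[
y=\Delta_\zeta y'+y'',\qquad\Phi(L)y'=\Phi(L)y''=0,\qquad\Delta_\zeta^ky''=0 .
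\]
Define $Gv=(x_0,\ldots,x_k)$ by $x_0=-y_0'$ and $x_j=\Delta_\zeta^{j-1}y_0''$ for $1\le j\le k$. The left side of \eqref{echain} equals $\Delta_\zeta^{j-1}\Phi(L)y_0''=0$. So $G$ is a bounded linear map from $N$ to $E_k(\zeta)$. Moreover,
\[
\widetilde Qv=Q(L)\Delta_\zeta y_0'+Q(L)y_0''=-A_0y_0'+\sum_{i=1}^kA_ix_i=\Gamma Gv .
\]

\noindent\emph{3. Conclusion.} By step 2, $f_n\widetilde Q$ has norm at most $\|G\|e^{-n^2}$ on $N$. Let $\varphi_n$ be a norm-preserving extension of this restriction to $\B^p$. Then $f_n\widetilde Q=\varphi_n+\psi_n\pi$, where $\psi_n\in(\B^p/N)'$ and $\|\psi_n\|\le2\|\widetilde Q\|$. Applying $f_n$ to \eqref{eparts} gives
\begin{equation}\label{ekey}
\sum_{t=1}^n\zeta^tf_n(\eps_t)=f_nA_0\sum_{t=1}^n\zeta^tX_t+\zeta^n\varphi_n(\XX_n)+\zeta^n\psi_n(Y_n)-f_n(\widetilde Q\XX_0).
\end{equation}
With $c=\|T\|+2$ we have $\|\XX_t\|\le Kc^t$, where $K=\|\XX_0\|+\sum_{s\ge1}c^{-s}\|\eps_s\|$ is finite almost surely. So the first two terms on the right of \eqref{ekey} tend to zero almost surely. The third is bounded in probability, because the law of $Y_n$ does not depend on $n$. The fourth is bounded by $\|\widetilde Q\XX_0\|$. Thus the left side is bounded in probability.

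The left side is also the sum of $\sqrt n f_n(x)g$, for a standard complex Gaussian $g$, and an independent variable. By (F5), $\sup_n\sqrt n|f_n(x)|<\infty$.
\end{proof}

\begin{lemma}\label{llocal}
Suppose that $R_k(\zeta)=\B$. For some $\rho\in(0,1)$ and $C<\infty$ the following holds. Let $\mathcal A$ be the Banach space of power series $a=\sum_{i\ge0}a_iw^i$ with coefficients in $\B$ and norm $\sum_i\|a_i\|\rho^i$. There is a continuous map $y\mapsto h_y$ from $\B$ to $\mathcal A$ such that $\|h_y\|\le C\|y\|$ and
\[
\Phi(z)h_y(w)=w^ky,\qquad|w|\le\rho .
\]
In particular, $\Phi(z)$ is surjective for $0<|w|\le\rho$. If $\Gamma_k(\zeta)$ has a bounded linear right inverse, the map can be chosen linear.
\end{lemma}

\begin{proof}
Let $\sct:\B\to E_k(\zeta)$ be a right inverse of $\Gamma_k(\zeta)$ as in (F2), linear if possible. The polynomial $P_y(w)=w^kF_{\sct(y)}$ satisfies
\[
\Phi(z)P_y(w)=w^k\{y+wr_y(w)\}.
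\]
Here $r_y$ is a polynomial whose coefficients depend continuously on $y$ and have norms summing to at most $M_1\|y\|$, for some $M_1\ge1$. Take $\rho=1/(2M_1)$. For $a\in\mathcal A$ put
\[
\mathcal Pa=\sum_iw^iP_{a_i}(w),\qquad\mathcal Ra=\sum_iw^{i+1}r_{a_i}(w).
\]
Then $\|\mathcal Pa\|\le M\|a\|$, $\|\mathcal Ra\|\le\|a\|/2$ and $\Phi\,\mathcal Pa=w^k(a+\mathcal Ra)$. Both maps are continuous on $\mathcal A$, by dominated convergence. Set $a^{(0)}=y$, $a^{(n+1)}=-\mathcal Ra^{(n)}$ and $h_y=\sum_{n\geq0}\mathcal Pa^{(n)}$. The series converges uniformly for bounded $y$, and $\|h_y\|\le2M\|y\|$. Finally $\Phi h_y=w^k\sum_n(a^{(n)}-a^{(n+1)})=w^ky$. Every step is linear if $\sct$ is.
\end{proof}

\begin{lemma}\label{ltime}
Let $\Upsilon_{\zeta,k}$ and $H_j$ be continuous maps with the bounds stated in Proposition \ref{pmain}. Suppose that, for all $y\in\B$ and $z\in\TT\setminus\supp m$,
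\begin{equation}\label{efreq}
\Phi(z)\Big\{\sum_\zeta\sum_{k=1}^{m(\zeta)}\Upsilon_{\zeta,k}(y)w_\zeta^{-k}+\sum_{j\in\ZZ}H_j(y)z^j\Big\}=y .
\end{equation}
For any noise, define $X_t$ for all $t\in\ZZ$ by \eqref{erep} and \eqref{esol} with $\tau=0$. Then $\Phi(L)X_t=\eps_t$ for all $t$, and $\{X_t\}$ has a Johansen representation of order $m$. If the maps are linear, then $q(L)X_t=\Theta(L)\eps_t$, where $\Theta(z)y$ is $q(z)$ times the expression in braces.
\end{lemma}

\begin{proof}
The series for $\nu_t$ converges almost surely and in mean square, and $(u_t,\nu_t)$ has the properties in Definition \ref{djoh}. Let $U_y(z)$ be the double sum in \eqref{efreq}. The rational function $\Phi(z)U_y(z)$ is bounded on $\TT\setminus\supp m$, so it has no poles. Hence $(\Upsilon_{\zeta,k}(y))_k$ satisfies \eqref{echain} at each $\zeta$. Writing $A_i^\zeta$ for the coefficients of $\Phi$ at $\zeta$, we get
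\[
\Phi(z)U_y(z)=\sum_{\zeta,k}\sum_{i\ge k}A^\zeta_iw_\zeta^{i-k}\Upsilon_{\zeta,k}(y)=:\sum_{j=0}^{p-1}W_j(y)z^j .
\]
Put $W_j=0$ for other $j$. Comparing Fourier coefficients in \eqref{efreq} gives
\begin{equation}\label{ecoef}
W_j(y)+H_j(y)-\sum_{i=1}^p\Phi_iH_{j-i}(y)=1_{\{j=0\}}\,y .
\end{equation}
Let $X^0_t$ be defined like $X_t$ but without centering. Note that $\Delta_\zeta^iS_\zeta^k$ equals $S_\zeta^{k-i}$ for $i<k$ and $\Delta_\zeta^{i-k}$ for $i\ge k$. Apply $\Phi(L)=\sum_iA_i^\zeta\Delta_\zeta^i$ to the cumulated terms at $\zeta$. The terms with $i<k$ cancel by \eqref{echain}. The others, summed over $\zeta$, give $\sum_jW_j(\eps_{t-j})$. Summing \eqref{ecoef} over $j$ with $y=\eps_{t-j}$ now yields $\Phi(L)X^0_t=\eps_t$. Since $\EE\eps_t=0$, the same holds for $X_t=X_t^0-\EE X_t^0$. The last assertion follows from the same rule for $\Delta_\zeta^iS_\zeta^k$.
\end{proof}

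\subsubsection{Proofs of the main results}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{pmain}}]
The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are immediate.

\smallskip\noindent\emph{1. Choice of $\{\eps_t^*\}$.} Let $\Omega=\{\zeta\in\TT:\delta(\zeta)>0\}$. Let $\Omega_0=\Omega$ if $\Omega$ is finite, and otherwise let $\Omega_0$ be a countably infinite subset of $\Omega$. By Baire's theorem, the sets $\mathcal G(\zeta,k)$ with $\zeta\in\Omega_0$ and $k<\delta(\zeta)$ intersect in a dense $G_\delta$ set $\mathcal G$. Choose any $x\in\mathcal G$. Let $\{b_i\}$ be dense in the unit ball of $\B$, and set $\eps_t^*=g_tx+\sum_{i\geq1}2^{-i}g_{i,t}b_i$ with independent standard complex Gaussians. This is a Gaussian $x$-noise with positive definite covariance.

\smallskip\noindent\emph{2. (iv) $\Rightarrow$ (i).} Lemma \ref{lnec} gives $m\ge\delta$ on $\Omega_0$. Since $m$ has finite support, $\Omega_0$ is finite. Hence $\Omega_0=\Omega$, and $m\ge\delta$ on $\TT$.

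\smallskip\noindent\emph{3. (i) $\Rightarrow$ (ii).} Apply Lemma \ref{llocal} at each $\zeta\in\TT$ with $k=m(\zeta)$, obtaining $\rho_\zeta$ and $h_{\zeta,y}$. Choose an open arc around $\zeta$ on which $|w_\zeta|<\rho_\zeta/2$ and whose closure contains no point of $\supp m$ other than $\zeta$. Finitely many of these arcs cover $\TT$, and their centers necessarily include $\supp m$. Let $\{\chi_\zeta\}$ be a smooth partition of unity subordinate to this finite cover. For $\zeta\in\supp m$ we have $\chi_\zeta=1$ near $\zeta$. The function
\[
F(z;y)=\sum_\zeta\chi_\zeta(z)\,w_\zeta^{-m(\zeta)}h_{\zeta,y}(w_\zeta)
\]
satisfies $\Phi(z)F(z;y)=y$ on $\TT\setminus\supp m$.

Let $\sum_k\Upsilon_{\zeta,k}(y)w_\zeta^{-k}$ be the principal part of $w_\zeta^{-m(\zeta)}h_{\zeta,y}$. Subtracting all these principal parts from $F(\cdot\,;y)$ leaves a function that extends smoothly to $\TT$. By the Cauchy estimates, its $C^r$ norm is at most a constant times $\|y\|$ for each $r$, and it depends continuously on $y$. Let $H_j(y)$ be its Fourier coefficients. They have the stated bounds, and \eqref{efreq} holds. Lemma \ref{ltime} completes the proof.
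\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{plin}}]
Under (i), every map in step 3 above can be chosen linear. Then Lemma \ref{ltime} gives (ii).

Suppose that (ii) holds, and put $\Theta(z)=\sum_j\Theta_jz^j$. Let $D_j$ be the Fourier coefficients of $\Phi(z)\Theta(z)-q(z)I$. Applying $q(L)$ to \eqref{elaw} gives $\sum_jD_j\eps_{t-j}=0$ for large $t$. So $\sum_j\EE|f(D_j\eps_0)|^2=0$ for every $f\in\B'$, and positive definiteness gives $D_j=0$. That is,
\begin{equation}\label{ePT}
\Phi(z)\Theta(z)=q(z)I,\qquad z\in\TT .
\end{equation}
Fix $\zeta$, let $k=m(\zeta)$, and write $q=w^kq_1$. The function $\Theta$ is $k$ times continuously differentiable on $\TT$. Hence there are $G_j\in\mathcal L(\B)$ with $\Theta(z)/q_1(z)=\sum_{j=0}^kG_jw^{k-j}+o(|w|^k)$ as $z\to\zeta$ in $\TT$. By \eqref{ePT}, $\Phi(z)\sum_{j=0}^kG_jw^{-j}\to I$. So $y\mapsto(G_0y,\ldots,G_ky)$ maps $\B$ into $E_k(\zeta)$ and is a right inverse of $\Gamma_k(\zeta)$.

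If $\B$ is a Hilbert space, then $E_k(\zeta)$ is isomorphic to one, and every bounded surjection defined on it has a bounded linear right inverse.
\end{proof}

\subsubsection{Covariance stationarity in Remark \ref{rweak}}\label{appweak}

Suppose that $\EE\|X_t\|^2<\infty$ and that $\EE[f(Z_t)\overline{f'(Z_s)}]$ depends only on $t-s$, for all $f,f'\in\B'$. By \eqref{erecover} and \eqref{eqT}, the Hermitian forms $\beta_t(\psi,\psi')=\EE[\psi(Y_t)\overline{\psi'(Y_t)}]$ do not depend on $t$ when $\psi,\psi'\in\ran\iota'$. This range is weak$^*$ dense because $\iota$ is injective. Each $\beta_t$ is separately weak$^*$ continuous, since $\beta_t(\psi,\psi')=\psi(\EE[\overline{\psi'(Y_t)}Y_t])$. So $\beta_t=\beta_0$ for all $t$, and $\EE|\psi_n(Y_n)|^2\le\|\psi_n\|^2\EE\|Y_0\|^2$. The boundedness in probability of $\psi_n(Y_n)$ was the only use of stationarity in Lemma \ref{lnec}.

\subsection{Proofs of the results in Sections \ref{scausal} and \ref{scoint}}

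\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{pcausal}}]
Let $\Psi(z)=\sum_j\Psi_jz^j$ be the Maclaurin series of $\Phi(z)^{-1}$. If its radius of convergence is at least one, put $\mathcal G_*=\B$. Otherwise choose $r\in(0,1)$ with $\sup_jr^j\|\Psi_j\|=\infty$, and put $\mathcal G_*=\{x:\sup_jr^j\|\Psi_jx\|=\infty\}$. By (F3), we may choose $x\in\mathcal G\cap\mathcal G_*$ in the definition of $\eps_t^*$.

\smallskip\noindent\emph{1. (i) $\Rightarrow$ (ii).} Since $\Phi(0)=I$, (F1) shows that $\Phi(z)$ is invertible for $|z|<1$. Apply Lemma \ref{llocal} at $\zeta\in\TT$ with $k=\delta(\zeta)$. The punctured disk $0<|w|<\rho$ is connected and meets the open unit disk, so $\Phi(z)$ is invertible on it by (F1). There $\Phi(z)^{-1}y=w^{-k}h_y(w)$, so the singularity at $\zeta$ is a pole of order at most $\delta(\zeta)$. Compactness of $\TT$ provides $\eta$. Conversely, if the pole has order $k$, truncating the Laurent series of $\Phi(z)^{-1}y$ gives an element of $E_k(\zeta)$ that $\Gamma_k(\zeta)$ maps to $y$. So the order is exactly $\delta(\zeta)$.

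\smallskip\noindent\emph{2. (ii) $\Rightarrow$ (iii) and (v).} Removing the principal parts of $\Phi(z)^{-1}$ gives \eqref{elaurent}, with $\|H_j\|$ decaying exponentially. Lemma \ref{ltime} yields a solution whose initial values are functions of $\{\eps_s\}_{s\le0}$. It satisfies $q(L)X_t=\Theta(L)\eps_t$, where $\Theta(z)=q(z)\Phi(z)^{-1}$ is holomorphic for $|z|<1+\eta$.

\smallskip\noindent\emph{3. (iii) $\Rightarrow$ (iv) $\Rightarrow$ (i).} The first implication is trivial. Under (iv), the I($m$) condition holds by Proposition \ref{pmain}. Let $\Theta_j$ be the coefficients of $q(z)\Psi(z)$. For $t>\mu$, $q(L)X_t$ is the sum of $\Theta_{t-1}\eps_1^*$ and a function of $\XX_0,\eps_2^*,\ldots,\eps_t^*$. By causality the two summands are independent. Apply a norming functional for $\Theta_{t-1}x$ and use (F5). This gives
\[
\mathbb P\big(\|q(L)X_t\|\le b\big)\le b^2/\|\Theta_{t-1}x\|^2,\qquad b>0,
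\]
whenever $\Theta_{t-1}x\ne0$. The left side does not depend on $t$ for large $t$, so $\sup_j\|\Theta_jx\|<\infty$. Since $q$ has no zeros in the open unit disk, $\sum_j\Psi_jx\,z^j$ converges there. As $x\in\mathcal G_*$, the radius of convergence of $\Psi$ must be at least one. So $\Phi(z)\Psi(z)=I$ for $|z|<1$.

\smallskip\noindent\emph{4. (v) $\Rightarrow$ (i).} Proposition \ref{plin} gives the I($m$) condition. The identity \eqref{ePT} now extends to $|z|\le1$, so $\Phi(z)$ is surjective for $|z|<1$.

\smallskip\noindent\emph{5. Other solutions.} The difference $D_t$ of two solutions satisfies the homogeneous equation. Hence $\sum_{t\ge0}D_tz^t$ is $\Phi(z)^{-1}$ applied to a polynomial with random coefficients. Its principal parts on $\TT$ contribute a term $\tau(t)$. The remainder is holomorphic for $|z|<1+\eta$, so its coefficients decay exponentially.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cclass}}]
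Apply the equivalence of (i) and (v) in Proposition \ref{pcausal} with $q(z)=(1-z)^d$; step 2 of its proof works for any noise. By \eqref{ePT}, $\Theta(z)=(1-z)^d\Phi(z)^{-1}$. So $\Theta(1)\ne0$ exactly when the pole has order $d$, that is, when $\delta(1)=d$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{pcoint}}]
Here $w=1-z$. If $x\in E_d$, then $(x_1,\ldots,x_d,0)\in E_d$. So the $V_k$ decrease.

(i) If $x\in E_d$ and $x_d=0$, then $\Gamma_dx\in R_{d-1}$. So $\Lambda_d$ is well defined, and it is onto because $R_d=\B$. For $x\in E_d$, compare the coefficients of $w^{-d}$ in $F_x=\Phi^{-1}(\Phi F_x)$. This gives $x_d=\Upsilon_d\Gamma_dx$. Hence $\Upsilon_d$ vanishes on $R_{d-1}$ and induces a left inverse of $\Lambda_d$.

(ii) With $F=\sum_{j=1-d}^dx_jw^{-j}$, the system says that $\Phi(z)F(z)=y+O(w^d)$. A truncation of the Laurent series of $\Phi(z)^{-1}y$ solves it. For any solution, $F(z)-\Phi(z)^{-1}y$ is holomorphic at $1$.

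(iii) Let $k\ge0$ be the order of the pole of $\gamma(z)=f(z)\Phi(z)^{-1}$ at $1$. The rule for $\Delta^iS_1^j$ gives $\Delta^kf(L)X_t=\theta(L)\eps_t$ with $\theta=w^k\gamma$. If $k\ge1$, then $\theta(1)\ne0$ by the choice of $k$. If $k=0$, this follows from $\gamma(1)\Phi(1)=f(1)\ne0$. So $f(L)X_t$ is I($k$). By positive definiteness, it is not I($k'$) for any other $k'$.

For $x\in E_d$, the function $fF_x=\gamma\,(\Phi F_x)$ has a pole of order at most $k$. If $k\ge1$, choose $y$ with $\theta(1)y\ne0$ and let $F_x$ be the truncated Laurent series of $\Phi(z)^{-1}y$. Then $fF_x-\gamma y$ is holomorphic at $1$, so the order $k$ is attained. For constant $f$, all the $fF_x$ have poles of order at most $k$ exactly when $f$ annihilates $V_j$ for every $j>k$. Since the $V_j$ decrease, this means $f\in\Ann(V_{k+1})$.

(iv) Suppose that $\gamma=f\Phi^{-1}$ has a pole of order at most $k$. Its truncated Laurent series $\gamma_*=\sum_{j=0}^k\gamma_jw^{-j}$ is such that $\gamma_*(z)\Phi(z)$ has no pole at $1$ and takes the value $f(1)$ there. This says that $f(1)\in R_k^*$. Conversely, if $f_0\in R_k^*$, there is such a $\gamma_*$ for which the polynomial $f(z)=\gamma_*(z)\Phi(z)$ has $f(1)=f_0$. Then $f\Phi^{-1}=\gamma_*$ has a pole of order at most $k$, and the proof of (iii) applies.
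\end{proof}

\end{document}
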